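\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Wr}{Wr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Vanishing for foliations of arbitrary rank]{Grauert--Riemenschneider Vanishing for Non-Dicritical Foliations of Arbitrary Rank}
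\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:(X,\cF)\to(Y,\cG)$ be a projective birational morphism of foliated varieties with canonical singularities. Hacon and Langer proved that $R^if_*\cO_X(K_\cF)=0$ for $i>0$ on surfaces, and asked whether this holds in higher dimension.

We prove it in every dimension and rank when $X$ and $Y$ are potentially klt and $\cG$ is non-dicritical. We also show that the numbers $h^i(X,K_\cF)$ are birational invariants of projective non-dicritical canonical foliations on potentially klt varieties. The leaves need not be algebraic.

The main tool is an inequality, proved with Wronskians, that compares the foliated log discrepancy of a divisorial valuation with that of a Koll\'ar component.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\bC$, and varieties are normal and quasi-projective.

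The Grauert--Riemenschneider theorem implies that the cohomology of the canonical sheaf of a projective manifold is a birational invariant. For a foliation $\cF$ with canonical singularities, the sections of $K_\cF$ are birationally invariant by definition. Nothing in the definition controls the higher cohomology.

Hacon and Langer \cite{HL21} proved that
\[
R^if_*\cO_X(K_\cF)=0\qquad(i>0)
\]
for every proper birational morphism $f:(X,\cF)\to(Y,\cG)$ of foliated surfaces with canonical singularities. At the end of their introduction they asked whether the same is true in all dimensions. Chen \cite[Theorem~5.3]{Chen23} extended the surface theorem to certain log canonical singularities. Both proofs use the classification of exceptional configurations. In higher dimension there is no such classification, and reduction of singularities and the minimal model program are available only for special classes of foliations; see \cite{CS26}.

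In dimension at least three, some condition on the ambient varieties is necessary (Example~\ref{ex:klt}). We assume that they are \emph{potentially klt}, that is, klt for some boundary. Following \cite{CC23}, we call a foliation of corank $q$ \emph{non-dicritical} if every divisor over the variety whose center has dimension less than $q$ is invariant.

\begin{theorem}[Vanishing]\label{thm:GR}
Let $f:(X,\cF)\to(Y,\cG)$ be a projective birational morphism of foliated varieties with canonical singularities, of any dimension and rank. Assume that $X$ and $Y$ are potentially klt and that $\cG$ is non-dicritical. Then
\[
f_*\cO_X(K_\cF)=\cO_Y(K_\cG),\qquad R^if_*\cO_X(K_\cF)=0\quad(i>0).
\]
\end{theorem}

\begin{remark}
Canonical foliations are known to be non-dicritical in several cases, for example in corank one on klt threefolds \cite{CS21}; see also \cite[\S3]{CS26}. We do not prove this implication in general. For projective morphisms of potentially klt varieties, it is all that separates Theorem~\ref{thm:GR} from a full answer to the question.
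\end{remark}

\subsection{Birational invariance}
Theorem~\ref{thm:GR} is the case $U=Y$ of the following statement.

\begin{theorem}\label{thm:main}
Let $p_X:X\to U$ and $p_Y:Y\to U$ be projective morphisms from potentially klt varieties that are birational over $U$. Let $\cF$ and $\cG$ be foliations on $X$ and $Y$ that correspond under the birational map. If $\cF$ is canonical, and $\cG$ is log canonical and non-dicritical, then $Rp_{X*}\cO_X(K_\cF)$ is a direct summand of $Rp_{Y*}\cO_Y(K_\cG)$.
\end{theorem}

Taking $U$ to be a point and exchanging $X$ and $Y$ gives the next result.

\begin{corollary}
The numbers $h^i(X,\cO_X(K_\cF))$ are birational invariants of non-dicritical canonical foliations on projective potentially klt varieties.
\end{corollary}

\subsection{Towers of extractions}
We dominate $X$ by a tower of divisorial extractions over $Y$, and apply the ordinary Kawamata--Viehweg theorem at each step. The extracted divisors are log canonical places for the adjoint divisors $tK_\cF+(1-t)K_X$ of \cite{PS19,SS23,CHL+24}. Weighted blow-ups adapted to a foliation were used to principalize ideals on smooth orbifolds in \cite{ABTW25}. Our tower passes through general klt singularities.

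Two facts are needed. First, the log canonical places must be extractable. This follows from Proposition~\ref{prop:key}. Second, the tower must stop. For this we prove a form of the ACC conjectures of \cite[Appendix~A]{CHL+24}, for fixed irrational $t$.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} sets up adjoint log discrepancies and gives the consequence of non-dicriticality that we use. Section~\ref{sec:key} proves the main inequality. Section~\ref{sec:thresholds} treats thresholds. Section~\ref{sec:vanishing} constructs the tower and proves Theorem~\ref{thm:main}. Section~\ref{sec:examples} examines the hypotheses.

\section{Preliminaries}\label{sec:prelim}

\subsection{Results from birational geometry}
We use the terminology of \cite{KM98}, and the minimal model program on varieties of Fano type \cite{BCHM10}. We also use the following results.

\begin{enumerate}
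\item[(R1)] A divisor of log discrepancy at most $1$ over a $\bQ$-factorial klt pair is the only exceptional divisor of a projective birational morphism from a $\bQ$-factorial variety \cite[Corollary~1.4.3]{BCHM10}.
\item[(R2)] On a klt variety, reflexive forms pull back to regular forms on a resolution. If $(X,\Sigma)$ is lc with $\Sigma$ reduced, reflexive forms with logarithmic poles along $\Sigma$ pull back to logarithmic forms. On a projective klt variety, $\Omega^{[p]}$ has no ample $\bQ$-Cartier divisorial subsheaf when $p$ is less than the dimension \cite[Theorems~1.4, 1.5, 7.2]{GKKP11}.
\item[(R3)] Let $(S,\Delta)$ be projective, log smooth and lc, with $\Delta$ rational and $K_S+\Delta$ pseudo-effective. Then every torsion-free quotient of a tensor power of its orbifold cotangent bundle has non-negative degree on the movable classes of $S$ \cite[Theorem~1.3]{CP19}. A divisor of non-negative degree on all movable classes is pseudo-effective \cite{BDPP13}.
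\item[(R4)] Let $X$ be klt of dimension $d$ and let $(X,\sum b_jB_j)$ be lc, with the $B_j$ non-zero effective $\bQ$-Cartier Weil divisors. If all $B_j$ contain a given point, then $\sum b_j\le d$ \cite[18.22]{Kol92}. Passing to a cone, $\sum b_j\le d+1$ if $X$ is Fano of Picard number one and $-(K_X+\sum b_jB_j)$ is nef.
\item[(R5)] In fixed dimension, $\epsilon$-lc Fano varieties are bounded \cite{Bir21}. If $m$ is large in terms of $\dim X$, $X$ is $\bQ$-factorial, $\Sigma$ is reduced and $(X,(1-\frac1m)\Sigma)$ is lc, then $(X,\Sigma)$ is lc \cite{HMX14}.
\item[(R6)] Let $v$ be a divisorial valuation on a klt variety, and put $\fa_l=\{f:v(f)\ge l\}$. There are an ideal $\mathfrak j\ne0$ and an integer $e$ with $\mathfrak j^j\fa_{j(l+e)}\subset\fa_l^j$ for all $j,l$ \cite{ELS03,Tak06,Blu18}.
\end{enumerate}

Let $(X,R)$ be klt and let $x\in X$ be a point of codimension at least two, not necessarily closed. A \emph{Koll\'ar component} over $x$ is a prime divisor $S$ with center $x$ that is the exceptional locus of a projective birational morphism $X'\to X$ near $x$, such that $(X',R+S)$ is plt and $-S$ is relatively ample. Here and below, strict transforms keep their names.

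\begin{enumerate}
\item[(R7)] The log canonical threshold of an ideal of codimension at least two is computed by a Koll\'ar component over some point (tie-breaking; see \cite{LX20}). If $R$ has standard coefficients, there is an integer $e$ such that every Koll\'ar component over $x$ is an lc place of an lc pair $(X,R+\frac1e\Div\gamma)$ with $\gamma\in\cO_{X,x}$ \cite[Theorem~1.8]{Bir19}.
\end{enumerate}

\subsection{Foliations and their singularities}
Let $\cF$ be a foliation of corank $q$ on $X$, defined by a rational $q$-form $\omega$. Put $N=-\Div\omega$, so that $K_\cF=K_X+N$.

Let $E$ be a prime divisor over $X$. We write $E(D)$ for the coefficient of $E$ in the pull-back of an $\mathbb R$-Cartier divisor $D$. For a rational form $\alpha$, we write $E(\alpha)$ for its order as a section of $\Omega^\bullet(\log E)$. The same notation is used for positive multiples of $\ord_E$, which we call divisorial valuations. The number $\varepsilon_E=E(\omega)-\ord_E\omega$ is $1$ if $E$ is invariant and $0$ otherwise.

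When $K_X$ and $N$ are $\bQ$-Cartier, set
\[
\varphi(E)=E(\omega)+E(N),\qquad A_\cF(E)=A_X(E)-\varphi(E),
\]
where $A_X$ is the log discrepancy. The discrepancy of $\cF$ along $E$ is $A_\cF(E)-1+\varepsilon_E$. A foliation with $K_\cF$ $\bQ$-Cartier is \emph{canonical} if all its discrepancies are non-negative, and \emph{log canonical} if they are at least $\varepsilon_E-1$.

\begin{lemma}\label{lem:phi}
Assume that $X$ is klt and $N$ is $\bQ$-Cartier.
\begin{enumerate}
\item $\varphi(E)\ge0$, and $\varphi(E)>0$ if $E$ is invariant.
\item If $\Sigma$ is reduced, invariant and $\bQ$-Cartier, and $(X,\Sigma)$ is lc, then $\varphi(E)\ge E(\Sigma)$.
\item If $\sum E_i$ is an snc divisor on a resolution and contains all exceptional divisors, then $\varphi(E)\ge\sum\varphi(E_i)E(E_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply (R2) on a local index one cover of $N$. The local generator pulls back to a regular form, and so has logarithmic order at least $\varepsilon_E$. For (2), argue in the same way, noting that $\omega$ is a reflexive section of $\Omega^q(\log\Sigma)(N-\Sigma)$. Part (3) holds because logarithmic forms on an snc pair have non-negative logarithmic order along every divisor.
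\end{proof}

\subsection{Non-dicritical foliations}

\begin{lemma}\label{lem:flow}
Let $k$ be a finitely generated extension of $\bC$. Let $\alpha$ be an integrable decomposable form on $\Spec k[[z,x]]$ over $\bC$, with at most a logarithmic pole along $x=0$. Suppose that $\alpha|_{z=0}$ is regular and has non-zero restriction to $z=x=0$. Then $\alpha$ is regular.
\end{lemma}

\begin{proof}
The kernel of $\alpha$ is an involutive subbundle of the tangent bundle logarithmic along $x=0$. It contains a field $\delta$ with $\delta(z)=1$. The formal flow of $\delta$ gives a retraction onto $z=0$ that preserves the foliation and the divisor $x=0$. So $\alpha$ is a unit times the pull-back of $\alpha|_{z=0}$.
\end{proof}

\begin{proposition}\label{prop:nd}
Let $\cF$ be a non-dicritical foliation on a $\bQ$-factorial klt variety $X$. Then $\varphi(E)=0$ for every non-invariant divisor $E$ over $X$.
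\end{proposition}

\begin{proof}
\emph{Step 1.} Let $E$ be non-invariant, with center $Z$. Let $\bar\omega\ne0$ be the restriction to $E$ of a local defining form on a smooth model. Suppose that $dh\wedge\bar\omega\ne0$ for some $h\in\bC(Z)$. Blowing up a general level set of $h$ in $E$ gives a non-invariant divisor with the same value of $\varphi$ and a smaller center. If there is no such $h$, then $\bar\omega$ is divisible by $dy=dy_1\wedge\dots\wedge dy_{\dim Z}$, where the $y_i$ form a transcendence basis of $\bC(Z)$. In that case $\dim Z\le q$.

Since $\cF$ is non-dicritical, we may assume that $\dim Z=q$. Moreover, $\bar\omega$ is then proportional to $dy$ for every non-invariant divisor with center $Z$.

\emph{Step 2: every divisor with center $Z$ is non-invariant.} Take a resolution $W$ on which the fiber over the generic point of $Z$ is an snc divisor containing $E$ and the given divisor. Blow up double loci until, at the generic point of each of them, $\omega$ is a monomial times a non-vanishing logarithmic form $\alpha$.

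Suppose that a non-invariant component $z=0$ meets a component $x=0$. Then $\alpha$ has no pole along $z=0$, and $\alpha|_{z=0}$ is a unit times $dy$. By Lemma~\ref{lem:flow}, $\alpha$ has no pole along $x=0$, so that component is non-invariant too. The claim follows because the fiber is connected.

\emph{Step 3: $\bar\omega$ has no zero along a divisor dominating $Z$.} Suppose otherwise. Among all smooth models and all divisors $E$ with center $Z$, choose such a zero $T\subset E$ of least order $\mu\ge1$. Complete at the generic point of $T$, so that $E=\{z=0\}$ and $T=\{z=x=0\}$ in $\Spec k[[z,x]]$. Rescale $\omega$ so that it has no divisorial zeros or poles there.

By Steps 1 and 2, the initial form of $\omega$ for the blow-up of $T$ is $h(z,x)\,dy$, with $h$ homogeneous. Restricting to $E$ and to $T$ shows that $1\le\deg h\le\mu$. The roots of $h$ are zeros of $\bar\omega$ on the new exceptional divisor. By minimality, $\deg h=\mu$ and $h$ has a single root. Since $h(0,x)\ne0$, it is proportional to $(x-c_1z)^\mu$ with $c_1\in k$.

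Iterating, we obtain $\tilde x=x-\sum c_iz^i$ such that $\omega$ has logarithmic order $l\mu$ for the weights $(1,l)$ on $(z,\tilde x)$, for every $l$. Hence $\omega/\tilde x^\mu$ has at most a logarithmic pole along $\tilde x=0$. Its restriction to $z=0$ is a unit times $dy$. By Lemma~\ref{lem:flow} it is regular, so $\omega$ vanishes along a divisor. This is a contradiction.

By Step 3, $dy$ trivializes $\cO(-N_W)$ on every component of the fiber of $W$ over the generic point of $Z$. By the negativity lemma, $N_W$ is the pull-back of $N$ over that point. Thus $\varphi(E)=\varepsilon_E=0$.
\end{proof}

\subsection{Seifert structures and adjoint log discrepancies}
Restriction to a divisor loses the normal direction of a foliation. We keep that direction by working on a torus bundle.

In the rest of this section and in Sections~\ref{sec:key} and~\ref{sec:thresholds}, $X$ is a $\bQ$-factorial variety over a finitely generated extension $\kappa$ of $\bC$, with function field $K$. We take $\kappa$ algebraically closed in $K$. Valuations are real, trivial on $\kappa$, and centered on $X$. Forms and derivations are taken over $\bC$. The results (R1)--(R7) apply after spreading out or passing to $\bar\kappa$.

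Given $\bQ$-divisors $\Lambda=(\Lambda_1,\dots,\Lambda_k)$, put $\Lambda(\mu)=\sum\mu_j\Lambda_j$ and
\[
P=\Spec_X\bigoplus_{\mu\in\bZ^k}\cO_X(\lfloor\Lambda(\mu)\rfloor)u^\mu.
\]
For a prime divisor $T\subset X$, let $m_T$ be the least common denominator of the coefficients of $T$ in the $\Lambda_j$. Put $R=\sum(1-1/m_T)T$. Then $K_P$ is the pull-back of $K_X+R$. We call a divisor on $X$ \emph{$P$-integral} if its pull-back to $P$ is integral.

\begin{definition}
A \emph{Seifert structure} $(X,\Lambda,\omega)$ consists of $X$ and $\Lambda$, with $(X,R)$ klt, and a torus-invariant rational form $\omega$ that defines a foliation $\cF$ on $P$.
\end{definition}

Then $P$ is klt, and $-\Div\omega$ is the pull-back of a $P$-integral divisor $N$. A valuation $v$ extends to a torus-invariant valuation on $P$ by $\hat v(fu^\mu)=v(f)+v(\Lambda(\mu))$. For divisorial $v$, put
\[
A(v)=A_{X,R}(v)=A_P(\hat v),\qquad\varphi(v)=\hat v(\omega)+v(N),\qquad A_\cF=A-\varphi.
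\]
Lemma~\ref{lem:phi} gives $\varphi\ge0$. For $T\subset X$ we have $A(T)=1/m_T$ and $\varphi(T)=\varepsilon_T/m_T$, where $\varepsilon_T$ refers to the divisor of $P$ over $T$.

For $t\in[0,1)$ and an $\mathbb R$-divisor $B\ge0$, the \emph{adjoint log discrepancy} of $(t,B)$ is
\[
a(v)=A(v)-t\varphi(v)-v(B)=(1-t)A(v)+tA_\cF(v)-v(B).
\]
We say that $(t,B)$ is \emph{lc} if $a\ge0$, and \emph{uniformly klt} if $a\ge\epsilon A$ for some $\epsilon>0$. An \emph{lc place} is a divisor with $a=0$. If $K_X=\Div\sigma$, then
\begin{equation}\label{eq:crepant}
a(v)=v(\sigma)-t\hat v(\omega)-v(D),\qquad D=K_X+R+tN+B.
\end{equation}
Here $\hat v(\omega)$ is the least order of a coefficient in $\omega=\sum\omega_I\wedge d\log u_I$, so it does not depend on $\Lambda$. Hence $a$ is unchanged by any change of $X$, $\Lambda$ and $B$ that is crepant for $D$.

\subsection{Real valuations}
Let $\theta$ be a homogeneous rational $p$-vector field on $P$, and let $\nu$ be a torus-invariant valuation. Put
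\[
A_\theta(\nu)=\sup\Big\{\sum_i\nu(g_i)-\nu\big(\theta(g_1,\dots,g_p)\big)\Big\},
\]
where the $g_i$ are non-zero homogeneous rational functions and $\theta(g)=\theta(dg_1\wedge\dots\wedge dg_p)$. This is dual to the K\"ahler seminorm of \cite{Tem16}. It suffices to take the $g_i$ in a graded ring with the right fraction field. If $\theta$ is invariant, then $A_\theta(\nu)$ depends only on $\nu|_K$.

Let $J$ be the polyvector dual to $\sigma\wedge d\log u_1\wedge\dots\wedge d\log u_k$, and let $\xi$ be the polyvector whose contraction with this form is $\omega$. For divisorial $v$,
\[
A(v)=A_J(v)-v(K_X+R),\qquad A_\cF(v)=A_\xi(v)-v(K_X+R+N).
\]
We use these formulas to define $A$, $A_\cF$ and $a$ for all valuations. They are lower semicontinuous for pointwise convergence.

\begin{lemma}\label{lem:approx}
Let $v$ be non-trivial with $A_J(v)<\infty$. Fix $\eta>0$ and finitely many functions and invariant polyvectors $\theta$. There is a divisorial valuation $v'$ with the same center as $v$, within $\eta$ of $v$ on these functions, and with $A_\theta(v')\le A_\theta(v)+\eta$.
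\end{lemma}

\begin{proof}
For a transcendence basis $x$ of $K/\bC$, put
\[
\delta_x(v)=A_J(v)+v\big(J(x,u)/\textstyle\prod x_i\prod u_j\big)\ge0.
\]
Choose $x$ with $\delta_x(v)$ small. Take a smooth model on which $\sigma$, the given functions, and the coefficients of $J$ and of each $\theta$ in the basis $d\log x_i,d\log u_j$ all have divisors supported on one snc divisor. At the center of $v$, choose adapted local parameters, and complete them by units to \'etale coordinates $z$. Let $v'$ be monomial in the parameters, with rational weights close to their $v$-values.

Then $v'$ is close to $v$ on all the functions above. Since $\delta_z(v')=0\le\delta_z(v)$, the number $A_J(v')$ exceeds $A_J(v)$ by an arbitrarily small amount. So $\delta_x(v')$ is small. This number is the colength of the lattice spanned by the $d\log x_i,d\log u_j$ in the logarithmic lattice of $v'$. Therefore $A_\theta(v')$ is at most $\delta_x(v')$ plus the largest pole order of a coefficient of $\theta$.
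\end{proof}

\subsection{Adjunction to a Koll\'ar component}
Let $S\subset X'$ be a Koll\'ar component of $(X,R)$ over $x$, regarded as a projective variety over $\kappa(x)$. Let $z$ be an equation of $S$ at its generic point. Rescale $\omega$ by a power of $z$ so that its logarithmic order along $S$ is zero. Put
\[
\Lambda_S=(\Lambda_1|_S,\dots,\Lambda_k|_S,(\Div z-S)|_S),
\]
and let $P_S$ and $R_S$ be the associated objects. The \emph{initial form} of $fu^\mu$ is $(fz^{-j})|_S\,u^\mu u_{k+1}^j$, where $j=\ord_Sf$. This also defines initial forms of homogeneous forms and polyvectors. Let $\omega_S$ be that of $\omega$.

\begin{lemma}\label{lem:adj}
\begin{enumerate}
\item $K_S+R_S=(K_{X'}+R+S)|_S$, so $(S,R_S)$ is klt and log Fano. Regular polyvectors on $P$ have regular initial forms on $P_S$. A nowhere vanishing volume form has nowhere vanishing initial form.
\item Let $(t,\sum b_jB_j)$ be lc, with the $B_j$ effective and $P$-integral, and suppose that $a(S)=0$. Then the $B_j|_S$ are $P_S$-integral, and there is an effective $P_S$-integral divisor $B_0$ such that $(t,\,tB_0+\sum b_jB_j|_S)$ is lc for $\omega_S$ and has $D_S\equiv0$.
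\end{enumerate}
\end{lemma}

In (2), we replace $S$ by a small $\bQ$-factorialization.

\begin{proof}
Let $P^+\to X'$ be defined by the strict transforms of the $\Lambda_j$ and by $\Div z-S$. The function $s=z/u_{k+1}$ is regular, and its divisor is the preimage of $S$, which is reduced. The pair $(P^+,\Div s)$ is plt. Hence $\{s=0\}$ is normal, and it equals $P_S$. Over $s\ne0$ the family is a product, with fiber the part of $P$ over $X'\setminus S$.

Initial forms are obtained by multiplying by a power of $s$ and restricting to $s=0$, as tensors relative to $s$. The map $s$ is smooth at the codimension one points of $P_S$. This proves (1) and the integrality of $B_j|_S$. It also shows that $\omega_S$ is decomposable and integrable.

Let $N^+$ be the strict transform of $N$. The relative form $\omega$ is a section of $\Omega^q(N^+)$, so $N^+|_S=N_S+B_0$ with $B_0$ effective and $P_S$-integral. Since $a(S)=0$, the pull-back of $D$ is $K_{X'}+R+S+tN^++B$. Its restriction to $S$ is $D_S$, which is therefore numerically trivial.

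Finally, let $T$ be a divisor over $S$. On a suitable snc model, it is a component of the intersection of $S$ with another divisor. Let $v_l$ be monomial there with weights $(l,1)$. For $l\gg0$, the order $\hat v_l(\omega)$ is the logarithmic order of $\omega_S$ along $T$. By \eqref{eq:crepant}, $a_S(T)=a(v_l)\ge0$.
\end{proof}

\section{Comparison with Koll\'ar components}\label{sec:key}

Fix a Seifert structure. We prove the following inequality by degenerating a filtration along a Koll\'ar component, as in \cite{LX20}.

\begin{proposition}\label{prop:key}
Let $S$ be a Koll\'ar component over $x$. Suppose that it is an lc place of an lc pair $(X,R+b\Div\gamma)$, where $\gamma\in\cO_{X,x}$ and $b\in\bQ_{>0}$. Let $w$ be a positive multiple of $\ord_S$, and let $v$ be a divisorial valuation with $0\le v\le w$ on $\cO_{X,x}$. Then
\[
A_\cF(w)-b\,w(\gamma)\le A_\cF(v)-b\,v(\gamma).
\]
\end{proposition}

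Append $K_X+R$ and $N$ to $\Lambda$, and pull back $\omega$. This changes none of $R$, $A$, $A_\cF$. After multiplication by characters, $J$ and $\xi$ become regular on $P$ with no divisorial zeros. With this normalization, $A(v)=A_J(\hat v)$ and $A_\cF(v)=A_\xi(\hat v)$.

Let $\cR$ be the coordinate ring of $P$ over $\cO_{X,x}$, and let $\cR_0$ be its graded ring for $\hat w$. Elements of these rings are always taken homogeneous, and a subscript $0$ denotes an initial form. The polyvectors $J_0$ and $\xi_0$ preserve $\cR_0$. Since $-S$ is ample, every homogeneous regular function on $P_S$ of positive $\hat w$-degree has a power in $\cR_0$.

Every element of $\cR$ has a power that is a unit times an element of $\cO_{X,x}$, so $0\le\hat v\le\hat w$ on $\cR$. For $0\ne g\in\cR_0$, put
\[
\Phi(g)=\lim_{j\to\infty}\frac1j\sup\{\hat v(f):f\in\cR,\ f_0=g^j\}.
\]
Then $0\le\Phi\le\hat w$. Also $\Phi$ vanishes on $\bC^*$ and satisfies
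\begin{equation}\label{eq:filtration}
\Phi(g+g')\ge\min\{\Phi(g),\Phi(g')\},\quad
\Phi(gg')\ge\Phi(g)+\Phi(g'),\quad
\Phi(g^j)=j\Phi(g).
\end{equation}

\subsection{Wronskians}
The next lemma is an analogue for polyvectors of Seidenberg's theorem that derivations preserve the complete integral closure \cite{Sei66}.

\begin{lemma}\label{lem:wronskian}
For $\theta\in\{J,\xi\}$ and $g_i\in\cR_0$,
\begin{equation}\label{eq:bounded}
\Phi(\theta_0(g_1,\dots,g_p))\ge\sum_i\Phi(g_i)-A_\theta(\hat v).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\theta_0(g)\ne0$. Write $\theta=\rho\,D_1\wedge\dots\wedge D_p$ with commuting rational vector fields $D_i$. Let $\alpha$ and $\beta$ run over the multi-indices of length at most $l$, and put $M=\sum_\alpha\alpha_1$. For functions $f_\alpha$, define
\[
\Wr(f)=\rho^M\det(D^\beta f_\alpha).
\]
A change of commuting basis acts on the $D^\beta$ by a block triangular matrix. Its diagonal blocks are the symmetric powers of the change of basis, so its determinant is the $M$-th power of that of the change of basis. Thus $\Wr$ is independent of the basis. Using regular bases in codimension one, we see that $\Wr$ preserves $\cR$.

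Suppose that a tuple $h$ attains the supremum defining $A_\theta(\nu)$. Take the basis with $D_ih_j=\delta_{ij}h_j$. It commutes by integrability, and $\nu(\rho)=-A_\theta(\nu)$. Cramer's rule gives $\nu(D_if)\ge\nu(f)$. For $\nu=\hat v$, this yields
\[
\hat v(\Wr(f))\ge\sum_\alpha\hat v(f_\alpha)-MA_\theta(\hat v).
\]

For $\nu=\hat w$, we may take $h$ to be a lift of $g$, because $\theta_0(g)\ne0$. If $f_\alpha$ lifts $g^\alpha$, the initial form of $\Wr(f)$ is then $\det(\alpha^\beta)\,\theta_0(g)^M$. The constant is non-zero, since a polynomial of degree at most $l$ is determined by its values at the points $\alpha$.

Choose the lifts with $\hat v(f_\alpha)\ge\sum_i\alpha_i\Phi(g_i)-o(l)$. Divide by $M$ and let $l\to\infty$. The number of multi-indices is $(p+1)M/l$, so the error tends to zero.
\end{proof}

Fix $x_1,\dots,x_n\in\cR_0$ with $\delta:=J_0(x_1,\dots,x_n)\ne0$.

\begin{lemma}\label{lem:valuation}
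Let $0\ne h\in\delta\cR_0$. There is a torus-invariant valuation $\nu\ge\Phi$ on $\cR_0$ with
\[
\nu(h)=\Phi(h),\qquad A_{J_0}(\nu)\le A(v),\qquad A_{\xi_0}(\nu)\le A_\cF(v).
\]
\end{lemma}

\begin{proof}
Consider functions $\Psi\ge\Phi$ with values in $[0,\infty]$ that vanish on $\bC^*$ and satisfy \eqref{eq:filtration} and \eqref{eq:bounded}. If $\Psi(f)<\infty$, define, as in \cite[\S1.3.2]{BGR84},
\[
\Psi_f(g)=\lim_{j\to\infty}\big(\Psi(f^jg)-j\Psi(f)\big)\ge\Psi(g).
\]
Then $\Psi_f$ satisfies \eqref{eq:filtration}, and $\Psi_f(fg)=\Psi(f)+\Psi_f(g)$.

It also satisfies \eqref{eq:bounded}. Indeed, put $T_j=\theta_0(f^jg_1,\dots,f^jg_p)$. As $\theta_0$ is alternating, $f^{-pj}T_j$ is affine in $j$. Hence
\[
f^{p(j+1)}\theta_0(g)=(j+1)f^pT_j-jT_{j+1}.
\]
Apply \eqref{eq:bounded} for $\Psi$ to the right side and let $j\to\infty$.

By Zorn's lemma, there is a maximal function $\nu$ among those $\Psi$ with $\Psi(hg)=\Phi(h)+\Psi(g)$ for all $g$. This class is non-empty because it contains $\Phi_h$. Maximality gives $\nu_f=\nu$ whenever $\nu(f)<\infty$, so $\nu$ is additive on products.

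The elements with $\nu=\infty$ generate a prime ideal $\mathfrak p$ not containing $\delta$. By \eqref{eq:bounded} for $J$, it is preserved by the derivations $\delta\,\partial/\partial x_i$. If $\mathfrak p\ne0$, it contains a non-zero polynomial in the $x_i$, since $\cR_0$ is algebraic over $\bC[x]$. Differentiating one of least degree gives a contradiction.
\end{proof}

\subsection{A section on the Koll\'ar component}

\begin{lemma}\label{lem:section}
There is a constant $C$ with the following property. For every sufficiently divisible $l$, there is a homogeneous function $h\ne0$ with a power in $\cR_0$ such that
\[
\hat w(h)\le l\big(b\,w(\gamma)-A_\cF(w)\big)+C
\]
and
\begin{equation}\label{eq:section}
\nu(h)\ge l\big(b\,\nu(\gamma_0)-A_{\xi_0}(\nu)\big)-A_{J_0}(\nu)
\end{equation}
for every torus-invariant valuation $\nu\ge0$ on $\cR_0$ with $A_{J_0}(\nu)<\infty$.
\end{lemma}

\begin{proof}
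Let $\Gamma$ be the divisor on $S$ whose pull-back is $b\Div\gamma_0$, and put $\Delta=R_S+\Gamma$. Then $(S,\Delta)$ is lc and $K_S+\Delta\equiv0$.

Let $\chi$ be the weight of $\xi_0$. Choose a set $u_I$ of torus coordinates of least size such that $\xi_0(u_I,\cdot)$ is non-zero on functions of $S$. Then choose a maximal subset $y$ of a transcendence basis of $\kappa(x)$ such that $\xi_0(u_I,y,\cdot)$ is still non-zero on them. We obtain a non-zero $p$-vector field on $S$ over $\kappa(x)$, for some $p\ge0$:
\[
\xi'=\xi_0(u_I,y,\cdot)\Big/\Big(u^\chi\prod_{i\in I}u_i\Big).
\]
By definition,
\begin{equation}\label{eq:leading}
A_{\xi_0}(\nu)\ge A_{\xi'}(\nu)-\nu(u^\chi).
\end{equation}

For a divisor $T=\{z=0\}$ over $S$, let $\Delta_T$ be its coefficient in $\Delta$, or $1$ if $T$ is exceptional. Let $\beta_T$ be the pole order of $\xi'$ on the forms $d\log z\wedge(\text{regular})$, and let $\alpha_T$ be its pole order on regular forms. Put
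\[
Q_T=\max\{\alpha_T,\ \beta_T-1+\Delta_T\}\le A_{\xi'}(T).
\]
On a log resolution $S'$ of $(S,\Delta)$, the divisor $Q_{S'}=\sum Q_TT$ is the first Chern class of the image under $\xi'$ of the orbifold $p$-forms of $(S',\sum\Delta_TT)$. It is pseudo-effective by (R3).

By minimality of $I$, the field $\xi'$ changes only by a constant when each $u_i$ is replaced by a power of $u_i$ times a function on $S$. So we may take the $u_i$ to be units over a given $T\subset S$. Regularity of $\xi_0$ on $P_S$ then bounds $\alpha_T$ and $\beta_T-1/m_T$ by the coefficient of $T$ in $\Lambda_S(\chi)$. Thus
\begin{equation}\label{eq:Q}
Q_S\le\Lambda_S(\chi)+\Gamma.
\end{equation}

Let $H$ be very ample on $S$, and let $d=\dim S$. Apply Nadel vanishing to the asymptotic multiplier ideal of the big divisor $lQ_{S'}+H$. A non-zero Hilbert polynomial has at most $d$ roots, so
\[
H^0\big(S',K_{S'}+lQ_{S'}+(d+2)H\big)\ne0.
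\]
These are finite-dimensional spaces of rational functions, and they decrease as $S'$ grows. So they have a common element $\tau\ne0$.

Fix $h_1\in\cR_0$, independent of $l$, whose divisor is strictly larger than the pull-back of $K_S+R_S+(d+2)H$. Put
\[
h=\tau\,u^{l\chi}\gamma_0^{lb}h_1.
\]
By \eqref{eq:Q}, its divisor on $P_S$ is effective and non-zero. So it has positive degree, and some power lies in $\cR_0$. Since $\hat w(u^\chi)=-A_\cF(w)$, the first inequality holds with $C=\hat w(h_1)$.

The choice of $\tau$ and \eqref{eq:leading} give \eqref{eq:section} for the extension to $P_S$ of every divisorial valuation of $S$. Lemma~\ref{lem:approx} gives it for the extensions of real valuations. A general $\nu$ differs from such an extension by a linear function of the weight. This function vanishes on the units of $\cR_0$, so it is a multiple of $\hat w$. The multiple is non-negative because $-S|_S$ is ample. Adding $\hat w$ increases the difference of the two sides of \eqref{eq:section} by $C+A(w)>0$. This proves the lemma.
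\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Take $h$ from Lemma~\ref{lem:section}, with $h^j\in\cR_0$. Apply Lemma~\ref{lem:valuation} to $h^j\delta$. Since $\Phi\le\hat w$, we have $\nu(h)\le\hat w(h)+\hat w(\delta)$. Also $\nu(\gamma_0)\ge v(\gamma)$. Hence
\[
l\big(b\,v(\gamma)-A_\cF(v)\big)-A(v)
\le\nu(h)
\le l\big(b\,w(\gamma)-A_\cF(w)\big)+C+\hat w(\delta).
\]
Divide by $l$ and let $l\to\infty$.
\end{proof}

\subsection{Extraction of log canonical places}

\begin{corollary}\label{cor:retract}
Let $v$ be an exceptional divisorial valuation, and put
\[
c=\lim_l\,l\cdot\operatorname{lct}(X,R;\fa_l)\le A(v).
\]
There are multiples $w_l$ of Koll\'ar components such that, for every $(t,B)$,
\[
\limsup_l a(w_l)\le a(v)-(1-t)(A(v)-c).
\]
If $\bigoplus\fa_l$ is finitely generated, the bound holds for a single $w_l$. The same is true over the local ring at the center of $v$.
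\end{corollary}

\begin{proof}
Let $w_l$ compute $b_l=\operatorname{lct}(X,R;\fa_l)$, as in (R7). Normalize it by $\inf_jw_l(\fa_j)/j=1$. Then $w_l\ge v$ at the center of $w_l$, and so $w_l(B)\ge v(B)$. By (R6),
\[
l\le w_l(\fa_l)\le l+e+w_l(\mathfrak j).
\]
Since $(X,R)$ is klt, $w_l(\mathfrak j)\le CA(w_l)\le CA(v)w_l(\fa_l)/l$ for a fixed $C$. Hence $w_l(\fa_l)/l\to1$ and $A(w_l)\to c$.

Apply Proposition~\ref{prop:key} with a general $\gamma\in\fa_l$, for $l$ large. It gives
\[
A_\cF(w_l)\le A_\cF(v)+b_l\big(w_l(\fa_l)-l\big).
\]
The last term tends to zero. Under finite generation, $w_l(\fa_l)=l$ and $A(w_l)=c$ for divisible $l$.
\end{proof}

\begin{corollary}\label{cor:extract}
Let $(t,B)$ be lc, let $E$ be an exceptional lc place, and let $0<\eta<1$. There is a projective birational morphism $X'\to X$ with exceptional locus $E$ such that $X'$ is $\bQ$-factorial, $-E$ is relatively ample, and $(X',R+(1-\eta)E)$ is klt. Moreover, some Koll\'ar component with the same center is an lc place.
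\end{corollary}

\begin{proof}
Corollary~\ref{cor:retract} gives $c=A(E)$. Take a general divisor through $\fa_l$ for $l\gg0$, with coefficient slightly below $b_l$. This gives a klt pair for which $E$ has log discrepancy less than $\eta$. Now apply (R1); $-E$ is ample because $X$ is $\bQ$-factorial. In particular $\bigoplus\fa_l$ is finitely generated, and the last assertion follows from the local form of Corollary~\ref{cor:retract}.
\end{proof}

\section{Adjoint thresholds}\label{sec:thresholds}

\subsection{Existence of log canonical places}
We use complements to reduce to a bounded family, following \cite{Xu20,BLX22}.

\begin{proposition}\label{prop:attained}
Let $(t_0,B_0)$ be uniformly klt, and suppose that $(t_1,B_1)$ is not lc. Put $a_\lambda=(1-\lambda)a_0+\lambda a_1$, and let $\lambda^*<1$ be the largest value with $a_{\lambda^*}\ge0$. Let $Z$ be the closure of the union of the centers of the lc places of $a_{\lambda^*}$. Then $Z\ne\emptyset$, and every generic point of $Z$ is the center of an lc place.
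\end{proposition}

\begin{proof}
Call a valuation \emph{critical} if $a_\lambda<0$ on it for all $\lambda\in(\lambda^*,1]$. Let $Z^*$ be the closure of the set of centers of critical valuations. Then $Z\subset Z^*$.

Consider a net of divisorial valuations with $A(v_i)=1$, $a_{\lambda_i}(v_i)<0$ and $\lambda_i\to\lambda^*$. It is bounded on each function, because $(X,R)$ is klt. So a subnet converges to a valuation centered on $X$. If $a_0\ge\epsilon A$, then $a_\lambda(v_i)\le-\epsilon(\lambda-\lambda_i)$ for $\lambda>\lambda_i$. By semicontinuity the limit is critical. In particular $Z^*\ne\emptyset$.

Let $y$ be a generic point of $Z^*$. By Lemma~\ref{lem:approx}, we can choose such a net whose centers eventually lie in every neighborhood of $y$. Its limit is centered in $Z^*\cap\Spec\cO_{X,y}$, hence at $y$. Furthermore, there are $\lambda'>\lambda^*$ and $C$ such that
\begin{equation}\label{eq:izumi}
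a_{\lambda'}(v)<0\quad\Longrightarrow\quad A(v)\le Cv(\fm_y)
\end{equation}
for divisorial $v$ centered in $\Spec\cO_{X,y}$. Otherwise some limit would be critical and centered at a proper generization of $y$.

It remains to find an lc place with center $y$. This is clear in codimension one. Otherwise, Lemma~\ref{lem:approx} and Corollary~\ref{cor:retract} give, for each $\lambda\in(\lambda^*,\lambda']$, a Koll\'ar component $S_\lambda$ over $y$ with $a_\lambda(S_\lambda)<0$. By (R7) and \eqref{eq:izumi}, it is an lc place of an lc pair
\[
(X,R+\fa^{1/e}),\qquad\fa=(\gamma)+\fm_y^M,
\]
where $e$ and $M\ge eC$ are fixed.

Enlarge $\kappa$ inside $\cO_{X,y}$ so that $y$ is closed, and pass to $\bar\kappa$. The ideals $\fa$ are parametrized by an affine space. By noetherian induction they are resolved in finitely many families. Their lc places are monomial in local coordinates $z_i$ that depend algebraically on the parameters.

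For a monomial valuation, $A_J$ and $A_\xi$ are computed by tuples taken from the $z_i$, the $u_j$, and a fixed transcendence basis of $\kappa$. The values of $J$ and $\xi$ on these tuples depend algebraically on the parameters and on their first derivatives with respect to that basis. Treat these derivatives as further parameters. Stratify again so that the Newton polyhedra of all numerators and denominators are constant.

It follows that, on these lc places, the vector $(A(v),\varphi(v),v(B_0),v(B_1))$ is given by one of finitely many maps, each piecewise linear on rational cones. So it is always a non-negative combination of the vectors of a fixed finite set of divisors with center $y$. One of these divisors has $a_\lambda<0$ for $\lambda$ arbitrarily close to $\lambda^*$. It is an lc place of $a_{\lambda^*}$.
\end{proof}

\begin{corollary}\label{cor:irrational}
If $t$ is irrational and $(t,0)$ is lc, then $(t,0)$ is uniformly klt.
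\end{corollary}

\begin{proof}
Suppose that no $(t',0)$ with $t<t'<1$ is lc. Proposition~\ref{prop:attained}, starting from $(0,0)$, gives a divisor with $t=A(E)/\varphi(E)\in\bQ$. This is impossible. So some $(t',0)$ is lc, and $a\ge(1-t/t')A$.
\end{proof}

\subsection{An ascending chain condition}
The proof below adapts the deduction of the ACC from boundedness of Fano varieties in \cite{MP04,BS10}.

\begin{proposition}\label{prop:acc}
Fix an irrational $t\in(0,1)$. Let $(X_i,\Lambda_i,\omega_i)$ be Seifert structures of dimension at most $d$ over fields $\kappa_i$. Let $B_i=\sum_{j=1}^lb_{ij}B_{ij}$, where $l$ is fixed and the $B_{ij}$ are effective and $P_i$-integral. Suppose that $b_{ij}\ge0$ is non-decreasing in $i$ with finite limit $b_j$, and that each $(t,B_i)$ is lc. Put $\bar B_i=\sum_jb_jB_{ij}$.
\begin{enumerate}
\item[$(L_d)$] $(t,\bar B_i)$ is lc for all large $i$.
\item[$(G_d)$] If each $(X_i,R_i)$ is projective of Fano type and $D_i\equiv0$, then $B_i=\bar B_i$ for all large $i$.
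\end{enumerate}
\end{proposition}

\begin{proof}
We discard the indices with $b_j=0$ and pass freely to subsequences. The statement $(G_0)$ is trivial.

\emph{$(G_{d-1})$ implies $(L_d)$.} Suppose that no $(t,\bar B_i)$ is lc. By Corollary~\ref{cor:irrational}, $(t,(1-1/i)B_i)$ is uniformly klt. Let $B_i'=\sum b'_{ij}B_{ij}$ be the threshold on the segment from $(1-1/i)B_i$ to $\bar B_i$. Then $b'_{ij}<b_j$ and $b'_{ij}\to b_j$, so we may assume that the $b'_{ij}$ increase. By Proposition~\ref{prop:attained}, $(t,B'_i)$ has an lc place $S_i$.

If $S_i\subset X_i$, then $\sum_jk_{ij}b'_{ij}=1-t\varepsilon_{S_i}$, with bounded integers $k_{ij}\ge0$. This cannot hold for infinitely many $i$.

Otherwise we may take $S_i$ to be a Koll\'ar component, by Corollary~\ref{cor:extract}. Since $(t,0)$ is uniformly klt, $S_i(B'_i)>0$. So some $B_{ij}|_{S_i}$ is non-zero. Now Lemma~\ref{lem:adj} contradicts $(G_{d-1})$.

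\emph{$(G_{d-1})$ and $(L_d)$ imply $(G_d)$.} Consider a counterexample, with $Z_i=\bar B_i-B_i\ne0$. Write $\bar a$ for the log discrepancy of $(t,\bar B_i)$. Call an index $j$ \emph{marked} if, for all $i$, the divisor $T=B_{ij}$ is prime, $m_T=1$, $T$ occurs in no other $B_{ij'}$, and $b_j=1-t\varepsilon_T$. Then $\bar a(T)=0$.

\emph{Step 1: reduction to Picard number one.} Run a $(-Z_i)$-MMP. It is crepant for $D_i$ and ends with a Mori fiber space on which $Z_i$ is relatively ample. By $(L_d)$, $(t,\bar B_i)$ is lc on the final model for large $i$. The MMP strictly decreases $\bar a$ on every contracted divisor, so it contracts no marked divisor. By $(G_{d-1})$, applied to the generic fiber, the base is a point. We obtain a counterexample of Picard number one without losing any marked index.

\emph{Step 2: the number of marked indices is then bounded.} We omit the index $i$. Write $\omega=\sum\omega_I\wedge d\log u_I$, and choose $\omega_I\ne0$ with $|I|$ maximal. This coefficient is unchanged, up to a constant, when the $u_j$ are replaced by local units as in Lemma~\ref{lem:section}. So its poles are bounded by $\lfloor N+R\rfloor$. Its leading coefficient with respect to a basis of $\Omega_\kappa$ gives an inclusion
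\[
\cO(-\lfloor N+R\rfloor)\subset\Omega^{[p]}_{X/\kappa}.
\]
By (R2), and because $X$ is Fano, this sheaf is not ample. Hence $N+R$ is nef, and so is
\[
-(K_X+B)\equiv t(N+R)+(1-t)R.
\]
The ordinary pair $(X,B)$ is lc, since $\varphi\ge0$. By (R4), there are at most $(d+1)/(1-t)$ marked indices.

Among all counterexamples of Picard number one, with any $l$, choose one with the most marked indices.

\emph{Step 3: the pairs $(X_i,R_i)$ are $\epsilon$-lc for some $\epsilon>0$.} Otherwise there are divisors $S_i$ with $A(S_i)\to0$. They are not marked, and $0\le a(S_i)\le A(S_i)$. Extract $S_i$ if it is exceptional. Give it coefficient $0$ in every member of $\Lambda_i$, and remove it from the $B_{ij}$. Then add it to the boundary as a new term, with coefficient
\[
1-t\varepsilon_{S_i}-a(S_i),
\]
where $\varepsilon_{S_i}$ is computed in the new structure. The new pair is of Fano type, and the change is crepant for $D_i$. Along a subsequence, the new coefficient is positive and non-decreasing, and the new index is marked.

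The new $Z_i$ is non-zero: if the old one was supported on $S_i$, then $a(S_i)>\bar a(S_i)\ge0$. Step 1 now contradicts maximality.

\emph{Step 4.} By (R5), the geometric models of the $X_i$ are bounded, and $m_T\le1/\epsilon$ for all $T$. For suitable very ample divisors, the degrees of $K_{X_i}$, $R_i$, $N_i$ and $B_{ij}$ have bounded denominators. By Step 2 and ampleness of $-(K_{X_i}+R_i)$, these degrees are bounded. We may assume that they are constant. Then $D_i\equiv0$ shows that $\sum_jb_{ij}\deg B_{ij}$ is constant, and so equals its limit. This contradicts $Z_i\ne0$.
\end{proof}

\section{Towers and the vanishing theorem}\label{sec:vanishing}

We return to varieties over $\bC$.

\subsection{Construction of the tower}

\begin{proposition}\label{prop:tower}
Let $\cG$ be a log canonical foliation on a $\bQ$-factorial klt variety $Y$ of dimension $n$. Fix an irrational $t\in(0,1)$, an integer $m\ge2$, and a rational map $\psi:Y\dashrightarrow\mathbb P^e$. There are projective birational morphisms
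\[
Y_k\to\dots\to Y_0=Y
\]
of $\bQ$-factorial varieties with the following properties, where $\Sigma_j$ is the reduced exceptional divisor of $Y_j\to Y$.
\begin{enumerate}
\item The exceptional locus of $Y_{j+1}\to Y_j$ is a relatively anti-ample prime divisor.
\item $(Y_j,(1-\frac1m)\Sigma_j)$ is klt, and $(t,0)$ is lc for the Seifert structure given by $\Lambda=(\Sigma_j/m)$ and the pull-back of $\cG$.
\item $\psi$ is a morphism on $Y_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\psi$ is given by a linear system of dimension $e\ge1$ without fixed part. Fix $0<c<1-t$. Let $H$ be the sum of $p$ general members, where $c(p-2ne)>n$. Then $H$ is reduced. Let $H_j$ denote its strict transform on $Y_j$.

Property (2) holds on $Y_0$. Suppose that it holds on $Y_j$. If $(t,cH_j)$ is lc, we stop. Otherwise let $c_j<c$ be the largest number such that $(t,c_jH_j)$ is lc. By Corollary~\ref{cor:irrational}, Proposition~\ref{prop:attained} applies. Let $Z_j$ be the closed set defined there, and let $E$ be an lc place centered at one of its generic points.

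Every divisor on $Y_j$ has positive adjoint log discrepancy, so $E$ is exceptional. Extract it by Corollary~\ref{cor:extract} with $\eta=1/m$. For the coefficient $c_j$, formula \eqref{eq:crepant} gives
\begin{equation}\label{eq:step}
a_{j+1}(v)=a_j(v)+\frac{1-t\varepsilon_E}{m}\,v(E).
\end{equation}
So (1) and (2) hold, and $c_{j+1}\ge c_j$.

Suppose that the process does not stop. By $(L_n)$, the $c_j$ are eventually constant. When $c_{j+1}=c_j$, formula \eqref{eq:step} shows that the lc places on $Y_{j+1}$ are those on $Y_j$ whose center is not contained in the image of $E$. Hence $Z_{j+1}$ has fewer components than $Z_j$. This cannot continue indefinitely.

So $(t,cH_k)$ is lc for some $k$, and then the ordinary pair $(Y_k,cH_k)$ is lc. Suppose that the mobile transform of the linear system has a base point $y\in Y_k$. By (R4), at most $2n$ components of $\Sigma_k$ contain $y$. Along each of them, at most $e$ of the chosen members have more than the generic multiplicity, because any $e+1$ of them are independent. Thus the strict transforms of at least $p-2ne$ members contain $y$. This contradicts (R4).
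\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
A small $\bQ$-factorialization is crepant for the foliation and for a klt boundary. By Kawamata--Viehweg vanishing, it does not change the two complexes in the theorem. It also preserves the hypotheses. So we may assume that $X$ and $Y$ are $\bQ$-factorial and klt.

We use the same rational forms $\sigma$ and $\omega$ on all models. A subscript on $N$ or $\varphi$ indicates the model, with no Seifert structure.

\emph{Step 1: constants.} Take a common resolution, with an snc divisor $\sum E_i$ containing the exceptional divisors over $X$ and over $Y$. For every $E$,
\[
\varphi_Y(E)-\varphi_X(E)=\sum_i\big(\varphi_Y(E_i)-\varphi_X(E_i)\big)E(E_i).
\]
If $\varphi_Y(E_i)>0$, then $E_i$ is invariant by Proposition~\ref{prop:nd}, and so $\varphi_X(E_i)>0$. Lemma~\ref{lem:phi}(3) now gives $\varphi_Y\le C\varphi_X$ for some $C$. Choose a rational $s\in(0,1)$ with
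\begin{equation}\label{eq:s}
(1-s)\varphi_Y\le\varphi_X.
\end{equation}

Define
\[
\lambda(E)=E(\sigma)-E(\omega)+(1-s)\varphi_Y(E),\qquad L_E=\lceil\lambda(E)\rceil-1.
\]
Choose $m$ as in (R5), and such that all $m\lambda(E)$ are integers. Choose an irrational $t\in(s,1)$. Proposition~\ref{prop:tower} gives a tower with a morphism $\pi:Y_k\to X$ over $U$. Each $(Y_j,\Sigma_j)$ is lc. Put $L_j=\sum_{E\subset Y_j}L_EE$. Then $L_0=K_\cG$.

\emph{Step 2: one extraction.} Let $g:Y_{j+1}\to Y_j$ extract $E$. We claim that
\begin{equation}\label{eq:one}
Rg_*\cO(L_{j+1})=\cO(L_j).
\end{equation}
For a component $T$ of $\Sigma_j$, put $\theta_T=\lambda(T)-L_T\in[1/m,1]$. Comparing values on the divisors of $Y_j$ gives
\[
\lambda(E)-E(L_j)=A_{Y_j}(E)-s\varphi_{Y_j}(E)-\sum_{T\subset\Sigma_j}(1-s\varepsilon_T-\theta_T)E(T).
\]
Since $\theta_T\le1$, Lemma~\ref{lem:phi}(2) shows that this is at most $A_{Y_j}(E)$. Since $\theta_T\ge(1-s\varepsilon_T)/m$, it is at least the log discrepancy of $(s,0)$ for the Seifert structure on $Y_j$. That number is positive, because $(t,0)$ is lc and $s<t$. Therefore
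\[
L_{j+1}=g^*L_j+\ell E,\qquad -1<\ell<A_{Y_j}(E).
\]

The lower bound gives $g_*\cO(L_{j+1})=\cO(L_j)$. For small $\eta>0$, the pair $(Y_{j+1},(1-\eta)E)$ is klt, and
\[
L_{j+1}-K_{Y_{j+1}}-(1-\eta)E\equiv_g(\ell-A_{Y_j}(E)+\eta)E
\]
is $g$-ample. Kawamata--Viehweg vanishing proves \eqref{eq:one}.

\emph{Step 3: descent to $X$.} We use a duality splitting of the kind in \cite{Kov00}. Let $E\subset Y_k$ be a prime divisor. Lemma~\ref{lem:phi}(1) and canonicity of $\cF$ give
\[
L_E\ge E(\sigma)-E(\omega)-1+\varepsilon_E\ge E(K_\cF).
\]
So there is a natural map
\[
\alpha:\cO_X(K_\cF)\to R\pi_*\cO(L_k).
\]

By \eqref{eq:s}, $L_E<\lambda(E)\le E(\sigma)+E(N_X)$. This says that $K_{Y_k}-L_k\ge\lfloor-\pi^*N_X\rfloor$, and gives a map
\[
\cO_X(-N_X)\to R\pi_*\cO(K_{Y_k}-L_k).
\]
Divisorial sheaves on $\bQ$-factorial klt varieties are Cohen--Macaulay \cite[Corollary~5.25]{KM98}. So the Grothendieck dual of this map is
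\[
\beta:R\pi_*\cO(L_k)\to\cO_X(K_X+N_X)=\cO_X(K_\cF).
\]

The composite $\beta\alpha$ is an endomorphism of a torsion-free sheaf and is generically the identity. Hence it is the identity. Applying $Rp_{X*}$ and using \eqref{eq:one} proves the theorem. \qed

\section{Examples and the role of the hypotheses}\label{sec:examples}

\begin{example}\label{ex:klt}
Let $Z$ be the affine cone over a smooth plane cubic, and let $Z'\to Z$ be the blow-up of the vertex. Consider $f:X=Z'\times\mathbb A^1\to Y=Z\times\mathbb A^1$, with the foliations tangent to $\mathbb A^1$. The foliation on $X$ is smooth and both canonical sheaves are trivial, so both foliations are canonical. A non-invariant divisor must dominate $Z$, so both are non-dicritical. However,
\[
R^1f_*\cO_X(K_\cF)=R^1f_*\cO_X\ne0.
\]
Thus klt cannot be replaced by log canonical in Theorem~\ref{thm:GR}.
\end{example}

\begin{example}
Let $\cG$ be a pencil of lines on $Y=\mathbb P^2$. It is log canonical and dicritical, and $\cO_Y(K_\cG)=\cO(-1)$ has no cohomology. On the blow-up $X$ of the base point, the foliation is smooth and $K_\cF=K_{X/\mathbb P^1}$. Hence $h^1(X,K_\cF)=1$. So non-dicriticality cannot be omitted from Theorem~\ref{thm:main}.
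\end{example}

\begin{remark}
Non-dicriticality enters the proof only through the conclusion of Proposition~\ref{prop:nd}. That conclusion is immediate if $Y$ is smooth and $\cG$ is locally defined by closed holomorphic forms without divisorial zeros. Indeed, along a non-invariant divisor $E=\{z=0\}$, such a form is $z^{\varphi(E)}\omega'$ with $\omega'|_E\ne0$, and closedness forces $\varphi(E)=0$. So Theorem~\ref{thm:GR} applies to all canonical foliations $\cG$ of this kind, in any corank.
\end{remark}

\begin{thebibliography}{BCHM10}

\bibitem[ABTW25]{ABTW25} D.~Abramovich, A.~Belotto da Silva, M.~Temkin, and J.~W{\l}odarczyk, \emph{Principalization on logarithmically foliated orbifolds}, preprint, 2025.

\bibitem[Bir19]{Bir19} C.~Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. \textbf{190} (2019).

\bibitem[Bir21]{Bir21} C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. \textbf{193} (2021).

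\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[BS10]{BS10} C.~Birkar and V.~V.~Shokurov, \emph{Mld's vs thresholds and flips}, J. Reine Angew. Math. \textbf{638} (2010).

\bibitem[Blu18]{Blu18} H.~Blum, \emph{Existence of valuations with smallest normalized volume}, Compos. Math. \textbf{154} (2018).

\bibitem[BLX22]{BLX22} H.~Blum, Y.~Liu, and C.~Xu, \emph{Openness of K-semistability for Fano varieties}, Duke Math. J. \textbf{171} (2022).

\bibitem[BGR84]{BGR84} S.~Bosch, U.~G\"untzer, and R.~Remmert, \emph{Non-Archimedean Analysis}, Springer, 1984.

\bibitem[BDPP13]{BDPP13} S.~Boucksom, J.-P.~Demailly, M.~P\u aun, and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013).

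\bibitem[CP19]{CP19} F.~Campana and M.~P\u aun, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES \textbf{129} (2019); arXiv:1508.02456.

\bibitem[CHL$^+$24]{CHL+24} P.~Cascini, J.~Han, J.~Liu, F.~Meng, C.~Spicer, R.~Svaldi, and L.~Xie, \emph{Minimal model program for algebraically integrable adjoint foliated structures}, arXiv:2408.14258.

\bibitem[CS21]{CS21} P.~Cascini and C.~Spicer, \emph{MMP for co-rank one foliations on threefolds}, Invent. Math. \textbf{225} (2021).

\bibitem[CS26]{CS26} P.~Cascini and C.~Spicer, \emph{Recent progress on the Minimal Model Program for foliations}, arXiv:2604.09027.

\bibitem[CC23]{CC23} C.-W.~Chang and Y.-A.~Chen, \emph{On toric and toroidal foliations}, arXiv:2308.05053.

\bibitem[Chen23]{Chen23} Y.-A.~Chen, \emph{Log canonical foliation singularities on surfaces}, Math. Nachr. \textbf{296} (2023); arXiv:2104.00591.

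\bibitem[ELS03]{ELS03} L.~Ein, R.~Lazarsfeld, and K.~Smith, \emph{Uniform approximation of Abhyankar valuation ideals in smooth function fields}, Amer. J. Math. \textbf{125} (2003).

\bibitem[GKKP11]{GKKP11} D.~Greb, S.~Kebekus, S.~Kov\'acs, and T.~Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES \textbf{114} (2011).

\bibitem[HL21]{HL21} C.~Hacon and A.~Langer, \emph{On birational boundedness of foliated surfaces}, J. Reine Angew. Math. \textbf{770} (2021); arXiv:1910.07709.

\bibitem[HMX14]{HMX14} C.~Hacon, J.~McKernan, and C.~Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. \textbf{180} (2014).

\bibitem[Kol92]{Kol92} J.~Koll\'ar et al., \emph{Flips and Abundance for Algebraic Threefolds}, Ast\'erisque \textbf{211} (1992).

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge University Press, 1998.

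\bibitem[Kov00]{Kov00} S.~Kov\'acs, \emph{A characterization of rational singularities}, Duke Math. J. \textbf{102} (2000).

\bibitem[LX20]{LX20} C.~Li and C.~Xu, \emph{Stability of valuations and Koll\'ar components}, J. Eur. Math. Soc. \textbf{22} (2020).

\bibitem[MP04]{MP04} J.~McKernan and Yu.~Prokhorov, \emph{Threefold thresholds}, Manuscripta Math. \textbf{114} (2004).

\bibitem[PS19]{PS19} J.~V.~Pereira and R.~Svaldi, \emph{Effective algebraic integration in bounded genus}, Algebr. Geom. \textbf{6} (2019).

\bibitem[Sei66]{Sei66} A.~Seidenberg, \emph{Derivations and integral closure}, Pacific J. Math. \textbf{16} (1966).

\bibitem[SS23]{SS23} C.~Spicer and R.~Svaldi, \emph{Effective generation for foliated surfaces: results and applications}, J. Reine Angew. Math. \textbf{795} (2023).

\bibitem[Tak06]{Tak06} S.~Takagi, \emph{Formulas for multiplier ideals on singular varieties}, Amer. J. Math. \textbf{128} (2006).

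\bibitem[Tem16]{Tem16} M.~Temkin, \emph{Metrization of differential pluriforms on Berkovich analytic spaces}, in: Nonarchimedean and Tropical Geometry, Springer, 2016.

\bibitem[Xu20]{Xu20} C.~Xu, \emph{A minimizing valuation is quasi-monomial}, Ann. of Math. \textbf{191} (2020).

\end{thebibliography}
\end{document}
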